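\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbf L}
\newcommand{\bm}{\mathbf m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathscr V}
\newcommand{\cM}{\mathscr M}
\newcommand{\cH}{\mathscr H}
\newenvironment{pf}{\par\noindent\underline{Proof:}\ }{\hfill$\spadesuit$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Best approximation by Gabor multipliers]{Best approximation of operators by Gabor multipliers from a single Pythagorean identity}
\author{Claude}
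\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the integral kernel of a Hilbert-Schmidt operator, this note gives a short proof of the formula of D\"orfler and Torr\'esani for the operator's best approximation by a Gabor multiplier. Pythagoras' theorem is applied on each coset of the adjoint lattice, and the result is integrated. Three substitutions in this one identity show that the multipliers are well defined, that the proposed mask is square summable, and that it is the unique minimizer. The error formula, the Riesz criterion and the extension to multiple Gabor multipliers are read off in the same way. Finally, the reduction of twisted spline type operators to finite sums of Gabor multipliers is proved, with two corrections to its statement.
\end{abstract}

\maketitle

\section{Introduction}

A Gabor multiplier modifies a signal by weighting its time-frequency coefficients before synthesis:
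\[
\MM_c f=\sum_{\lambda\in\Lambda}c(\lambda)\langle f,g_\lambda\rangle h_\lambda\ .
\]
Such operators are easy to implement and to interpret (see \cite{FN}), and one would like to know which mask $c$ brings $\MM_c$ closest to a prescribed operator. For the Hilbert-Schmidt norm, D\"orfler and Torr\'esani gave the answer in closed form, as a quotient of two periodizations \cite[Theorem~2]{DT}.\footnote{Statements of \cite{DT} are numbered as in the arXiv version.} We take this to be the main theorem of their paper. Their error estimates and their results on generalized multipliers build on it.

Several routes to the best approximation are available. In \cite{DT}, the spreading function of a multiplier is computed by duality, from an identity for the symplectic Fourier transform of a product of short time Fourier transforms. A Riesz basis criterion \cite{Fei,BP} makes the problem well posed, and the minimizer is found from Euler-Lagrange equations. The approach of Feichtinger \cite{Fei}, extended by Skrettingland \cite{Sk}, constructs a biorthogonal system with the help of Wiener's lemma, and periodizations enter through Poisson summation. Balazs \cite{Ba} treats general frames by a pseudo-inverse of the Gram matrix. One may also pass to operator symbols and use the theory of shift-invariant spaces (see \cite{Fei,Ga}). The theorem then becomes the projection formula of de~Boor, DeVore and Ron \cite{BDR1}, which rests on a description of orthogonality by the Fourier coefficients of a bracket product.

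The proof given here needs none of these intermediate results. It consists of one identity between non-negative quantities, equation \eqref{eq:key} below, used three times. Besides Pythagoras' and Tonelli's theorems, it uses only the two facts needed to state the formula: Plancherel's theorem, which defines the spreading function, and the $\LL^2$ theory of Fourier series, which defines the mask. The windows may be arbitrary in $\LL^2$, subject to the stability condition of \cite{DT}.

The idea of projecting coset by coset is classical. It goes back to Helson \cite{He} and is central in \cite{BDR1,BDR2,RS,Bo}, and the computation in \cite{DT} also begins by cutting the plane along the adjoint lattice. Our contribution is one of economy: if the projection is done first, the results that usually precede the theorem become special cases of its proof.

Section~\ref{se:main} fixes notation, proves the theorem, and then discusses masks that are merely bounded. Section~\ref{se:gen} covers the two generalizations in \cite{DT}, multiple Gabor multipliers and twisted spline type (TST) spreading functions.

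\section{Gabor multipliers in the spreading domain}\label{se:main}

\subsection{Preliminaries: lattices and spreading functions}

For $z=(b,\nu)$ in the time-frequency plane $\PP=\RR^2$, write
\[
f_z(t)=\pi(z)f(t)=e^{2i\pi\nu t}f(t-b)\ ,\qquad \cV_gf(z)=\langle f,g_z\rangle\ .
\]
Fix $b_0,\nu_0>0$. The lattice, its adjoint lattice, and a fundamental domain of the latter are
\[
\Lambda=b_0\ZZ\times\nu_0\ZZ\ ,\qquad
\Lambda^\circ=\nu_0^{-1}\ZZ\times b_0^{-1}\ZZ\ ,\qquad
\square=[0,\nu_0^{-1}[\,\times[0,b_0^{-1}[\ .
\]
``Periodic'' always means $\Lambda^\circ$-periodic, and periodic functions are identified with functions on $\square$. The characters
\[
e_\lambda(b,\nu)=e^{2i\pi(\nu'b-b'\nu)}\ ,\qquad \lambda=(b',\nu')\in\Lambda\ ,
\]
form an orthogonal basis of $\LL^2(\square)$. Thus the discrete symplectic Fourier transform $c\mapsto\hat c=\sum_\lambda c(\lambda)e_\lambda$ maps $\ell^2(\Lambda)$ onto $\LL^2(\square)$, with $\int_\square|\hat c|^2=|\square|\,\|c\|_2^2$.

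Let $\cH$ be the space of Hilbert-Schmidt operators on $\LL^2(\RR)$. The spreading function of $H\in\cH$, with kernel $\kappa_H$, is
\begin{equation}\label{eq:spread}
\eta_H(b,\nu)=\int_{\RR}\kappa_H(t,t-b)e^{-2i\pi\nu t}\,dt\ .
\end{equation}
This is a shear followed by a Fourier transform in one variable, so $H\mapsto\eta_H$ is unitary from $\cH$ onto $\LL^2(\PP)$.

Fix $g,h\in\LL^2(\RR)$, and put $\cV=\cV_gh$ and $P_\lambda f=\langle f,g_\lambda\rangle h_\lambda$. For $\lambda=(b',\nu')$, the kernel of $P_\lambda$ at $(t,t-b)$ equals $e^{2i\pi\nu'b}h(t-b')\overline{g(t-b'-b)}$. Hence
\begin{equation}\label{eq:rankone}
\eta_{P_\lambda}=e_\lambda\cV\ .
\end{equation}
In particular $\cV\in\LL^2(\PP)$. The Gabor multiplier with mask $c$ is $\MM_c=\sum_\lambda c(\lambda)P_\lambda$.

\begin{Def}
The bracket of $F,G\in\LL^2(\PP)$ is the periodic function
\[
[F,G](z)=\sum_{\mu\in\Lambda^\circ}F(z+\mu)\overline{G(z+\mu)}\ .
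\]
We set $\cU=[\cV,\cV]$. The \emph{$\cU$ condition} requires that $0<A\le\cU\le B<\infty$ almost everywhere, for some constants $A,B$.
\end{Def}

By Tonelli's theorem, $\int_\square[F,F]=\|F\|^2$. So the sequence $(F(z+\mu))_\mu$ lies in $\ell^2(\Lambda^\circ)$ for almost every $z$, and $[F,G](z)$ is an inner product in that space.

\subsection{The best approximation}

\begin{theorem}\label{th:main}
Let $g,h\in\LL^2(\RR)$ satisfy the $\cU$ condition. Then the series $\MM_c$ converges unconditionally in $\cH$ for every $c\in\ell^2(\Lambda)$. For $H\in\cH$, the function
\begin{equation}\label{eq:best}
\cM(b,\nu)=\frac{[\eta_H,\cV]}{\cU}(b,\nu)
=\frac{\sum_{k,\ell}\big(\eta_H\,\overline{\cV_gh}\big)(b+k/\nu_0,\nu+\ell/b_0)}
{\sum_{k,\ell}|\cV_gh(b+k/\nu_0,\nu+\ell/b_0)|^2}
\end{equation}
is the transform $\hat\bm$ of a mask $\bm\in\ell^2(\Lambda)$, and
\begin{equation}\label{eq:opt}
\|H-\MM_c\|_\cH^2=\|H-\MM_\bm\|_\cH^2+\int_\square\cU\,|\hat c-\hat\bm|^2
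\qquad\text{for all }c\in\ell^2(\Lambda)\ .
\end{equation}
Consequently, $\bm$ is the unique mask of best approximation to $H$.
\end{theorem}

\begin{pf}
Write $\eta=\eta_H$. For almost every $z$, consider the vectors $x=(\eta(z+\mu))_\mu$ and $v=(\cV(z+\mu))_\mu$ of $\ell^2(\Lambda^\circ)$. By \eqref{eq:best}, $\cM(z)v$ is the orthogonal projection of $x$ onto the line $\CC v$. Hence, for any measurable periodic function $C$,
\[
\|x-C(z)v\|^2=\|x-\cM(z)v\|^2+\cU(z)\,|C(z)-\cM(z)|^2\ .
\]
Integration over $\square$ gives, in $[0,\infty]$,
\begin{equation}\label{eq:key}
\boxed{\ \|\eta-C\cV\|^2=\|\eta-\cM\cV\|^2+\int_\square\cU\,|C-\cM|^2\ }
\end{equation}

\emph{Take $\eta=0$.} Then $\|C\cV\|^2=\int_\square\cU|C|^2\le B\int_\square|C|^2$, so $c\mapsto\hat c\,\cV$ is bounded from $\ell^2(\Lambda)$ to $\LL^2(\PP)$. By \eqref{eq:rankone} and the unitarity of \eqref{eq:spread}, the series $\MM_c$ converges unconditionally in $\cH$ and has spreading function $\hat c\,\cV$.

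\emph{Take $C=0$.} Then $A\int_\square|\cM|^2\le\|\eta\|^2$, so $\cM=\hat\bm$ for some $\bm\in\ell^2(\Lambda)$.

\emph{Take $C=\hat c$.} Then \eqref{eq:key} is \eqref{eq:opt}, whose last term is positive unless $c=\bm$.
\end{pf}

The second substitution also gives the error estimate of \cite[Corollary~1]{DT}.

\begin{corollary}
Let $\cE=|[\eta_H,\cV]|^2/([\eta_H,\eta_H]\,\cU)$, with $\cE=1$ where $[\eta_H,\eta_H]$ vanishes. Then
\[
\|H-\MM_\bm\|_\cH^2=\int_\square[\eta_H,\eta_H]\,(1-\cE)\le\|H\|_\cH^2\,\|1-\cE\|_\infty\ .
\]
\end{corollary}

\begin{pf}
Put $c=0$ in \eqref{eq:opt} and note that $\cU|\cM|^2=[\eta_H,\eta_H]\,\cE$.
\end{pf}

\subsection{Bounded masks and distributional spreading functions}\label{se:bounded}

The minimization in \cite{DT} runs over $\cM\in\LL^2(\square)$, so the proof of their theorem is now complete. For windows in Feichtinger's algebra $S_0$, multipliers are also defined for bounded masks. We check that these give no better approximation, and we give \eqref{eq:best} a meaning for distributions, as required in Section~\ref{se:tst}. The argument is the standard one of \cite{Fei} (see also \cite{Sk}). It uses three classical facts, none of which entered Theorem~\ref{th:main}.

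\begin{itemize}
\item[(F1)] Time-frequency shifts are isometries of the Banach space $S_0\subset\LL^2$ and of its dual $S_0'$. Moreover, $\sum_\lambda|\langle f,g_\lambda\rangle|\le C_\Lambda\|f\|_{S_0}\|g\|_{S_0}$ for $f,g\in S_0$ \cite[Chapters~11 and 12]{Gr}.
\item[(F2)] Formula \eqref{eq:spread}, read distributionally, is an isomorphism from the bounded operators $K:S_0\to S_0'$ onto $S_0'(\PP)$. One has $\langle Kf,f'\rangle=\langle\eta_K,\cV_ff'\rangle$ for $f,f'\in S_0$ \cite{FK}.
\item[(F3)] If an absolutely convergent Fourier series has no zeros, its reciprocal has an absolutely convergent Fourier series (Wiener's lemma).
\end{itemize}

Let $g,h\in S_0$ satisfy the $\cU$ condition. By (F1), the series $\MM_cf$ converges absolutely in $S_0$ for $c\in\ell^\infty(\Lambda)$ and $f\in S_0$. For $K$ as in (F2), define the bounded sequence
\[
s_K(\lambda)=|\square|^{-1}\langle Kg_\lambda,h_\lambda\rangle=|\square|^{-1}\langle\eta_K,e_\lambda\cV\rangle\ .
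\]
If $K\in\cH$, these are the Fourier coefficients of $[\eta_K,\cV]$, by Fubini's theorem. In particular, $u=s_{P_0}$ satisfies $\hat u=\cU$, and $u\in\ell^1$ by (F1). The continuous function $\hat u$ is at least $A$ everywhere, so (F3) gives $1/\cU=\hat w$ with $w\in\ell^1$. For general $K$, we define $[\eta_K,\cV]/\cU$ as the periodic distribution with Fourier coefficients $w*s_K$. This agrees with \eqref{eq:best} when $K\in\cH$.

\begin{lemma}\label{le:bounded}
Let $g,h\in S_0$ satisfy the $\cU$ condition, and let $K=\MM_c$ with $c\in\ell^\infty(\Lambda)$. Then $\hat c=[\eta_K,\cV]/\cU$. If $K\in\cH$, then $c\in\ell^2(\Lambda)$.
\end{lemma}

\begin{pf}
By \eqref{eq:rankone}, $s_{P_{\lambda'}}(\lambda)=u(\lambda-\lambda')$. Hence $s_K=u*c$, and $w*s_K=c$. If $K\in\cH$, then $w*s_K$ is the square summable mask that Theorem~\ref{th:main} assigns to $K$.
\end{pf}

Thus, for windows in $S_0$, the mask $\bm$ of Theorem~\ref{th:main} is the unique minimizer among all bounded masks.

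\section{Generalizations: several windows and TST spreading functions}\label{se:gen}

\subsection{Multiple Gabor multipliers}

Let $g,h^{(1)},\dots,h^{(J)}\in\LL^2(\RR)$. Put $\cV_j=\cV_gh^{(j)}$ and $P^j_\lambda f=\langle f,g_\lambda\rangle h^{(j)}_\lambda$. A multiple Gabor multiplier is an operator $\sum_{j,\lambda}c_j(\lambda)P^j_\lambda$. Given $H\in\cH$, define a matrix and a vector of periodic functions by
\[
\Gamma_{jj'}=[\cV_{j'},\cV_j]\ ,\qquad \cB_j=[\eta_H,\cV_j]\ .
\]
For $C=(C_1,\dots,C_J)^T$, write $C\cdot\cV=\sum_jC_j\cV_j$. Replacing the line $\CC v$ by the span of $J$ vectors gives Propositions~3, 4 and 5 of \cite{DT}. For the corresponding statements on shift-invariant spaces, see \cite{BDR2,RS}.

\begin{proposition}\label{pr:mgm}
\begin{enumerate}
\item The family $\{P^j_\lambda\}$ is a Riesz sequence in $\cH$ if and only if $AI\le\Gamma\le BI$ a.e., for some $0<A\le B<\infty$.
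\item If $\Gamma$ is invertible a.e., then $\cM=\Gamma^{-1}\cB$ minimizes $\|\eta_H-C\cdot\cV\|$ over all measurable periodic $C$. Under the bounds in (1), $\cM_j=\hat\bm_j$ with $\bm_j\in\ell^2(\Lambda)$, and these are the unique square summable masks of best approximation to $H$.
\end{enumerate}
\end{proposition}

\begin{pf}
The Gram matrix of the vectors $v_j=(\cV_j(z+\mu))_\mu$ is $\Gamma(z)$. With \eqref{eq:rankone}, this gives, for finitely supported masks and $C_j=\hat c_j$,
\begin{equation}\label{eq:riesz}
\Big\|\sum_{j,\lambda}c_j(\lambda)P^j_\lambda\Big\|_\cH^2=\|C\cdot\cV\|^2=\int_\square C^*\Gamma C\ .
\end{equation}
So the bounds on $\Gamma$ imply the Riesz property. Conversely, assume the Riesz property. Take $C=\tau\xi$, where $\xi\in\CC^J$ is a unit vector and $\tau$ is a trigonometric polynomial such that $|\tau|^2$ is a translate of a Fej\'er kernel. By \eqref{eq:riesz}, the Fej\'er means of $\xi^*\Gamma\xi\in\LL^1(\square)$ lie between two positive constants independent of $\xi$. They converge in $\LL^1$, so $\xi^*\Gamma\xi$ has the same bounds a.e. Letting $\xi$ run through a countable dense set proves (1).

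The equations $\Gamma\cM=\cB$ say that $\sum_j\cM_j(z)v_j$ is the orthogonal projection of $(\eta_H(z+\mu))_\mu$ onto the span of the $v_j$. Thus \eqref{eq:key} becomes
\[
\|\eta_H-C\cdot\cV\|^2=\|\eta_H-\cM\cdot\cV\|^2+\int_\square(C-\cM)^*\Gamma(C-\cM)\ .
\]
This proves minimality. The same three substitutions as before prove the rest of (2).
\end{pf}

\begin{remark}
The Riesz criterion in \cite[Proposition~4]{DT} is phrased as invertibility of $\Gamma$ almost everywhere. It must be understood with the uniform bounds in (1), which for $J=1$ are the $\cU$ condition.
\end{remark}

\subsection{TST spreading functions}\label{se:tst}

Let $b_1,\nu_1>0$ and $\alpha\in\ell^1(\ZZ^2)$, and let $\phi\in S_0'(\PP)$ be the spreading function of an operator $H_\phi$. We consider the operator $H$ with the TST spreading function
\begin{equation}\label{eq:tst}
\eta_H(b,\nu)=\sum_{k,\ell}\alpha_{k\ell}\,\phi(b-kb_1,\nu-\ell\nu_1)\,e^{-2i\pi(\nu-\ell\nu_1)kb_1}\ .
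\end{equation}
The next statement contains both parts of \cite[Theorem~3]{DT}. The first part is the case $p=q=1$, and the second is the case $b_1=1/(p\nu_0)$, $\nu_1=1/(qb_0)$. The commutation step is the one used there. We add the convergence and the identification of the mask.

\begin{theorem}\label{th:tst}
Let $g,h\in S_0$ satisfy the $\cU$ condition, and let $H_\phi=\MM_\bm$ for some $\bm\in\ell^\infty(\Lambda)$. Suppose that $p\,b_1\nu_0$ and $q\,\nu_1b_0$ are integers, for positive integers $p,q$. For $\lambda=(mb_0,n\nu_0)$, put
\[
\gamma^\lambda=\sum_{k,\ell}\alpha_{k\ell}\,e^{2i\pi(m\ell b_0\nu_1-nk\nu_0b_1)}\,\pi(kb_1,\ell\nu_1)h\ \in S_0\ .
\]
Then $\hat\bm=[\phi,\cV]/\cU$, and
\begin{equation}\label{eq:sum}
Hf=\sum_{\lambda\in\Lambda}\bm(\lambda)\langle f,g_\lambda\rangle\,\pi(\lambda)\gamma^\lambda\ ,\qquad f\in S_0\ .
\end{equation}
The window $\gamma^\lambda$ depends only on the class of $\lambda$ modulo $qb_0\ZZ\times p\nu_0\ZZ$. Hence $H$ is a sum of $pq$ Gabor multipliers, whose masks are the restrictions of $\bm$ to these classes. For $p=q=1$, it is one Gabor multiplier, with synthesis window $\sum_{k,\ell}\alpha_{k\ell}\pi(kb_1,\ell\nu_1)h$.
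\end{theorem}

\begin{pf}
The formula for $\bm$ is Lemma~\ref{le:bounded}. The operator $\pi(b',\nu')H_\phi$ has kernel $e^{2i\pi\nu't}\kappa_{H_\phi}(t-b',s)$. By \eqref{eq:spread}, its spreading function is $\phi(b-b',\nu-\nu')e^{-2i\pi(\nu-\nu')b'}$. So \eqref{eq:tst} means $H=\sum_{k,\ell}\alpha_{k\ell}\pi(kb_1,\ell\nu_1)\MM_\bm$. Applied to $f\in S_0$, this is a series in $k,\ell,\lambda$ that converges absolutely in $S_0$, by (F1). Inserting $\pi(z)\pi(\lambda)=\overline{e_\lambda(z)}\,\pi(\lambda)\pi(z)$ and summing over $k,\ell$ first gives \eqref{eq:sum}. The phase in $\gamma^\lambda$ is unchanged when $q$ is added to $m$, or $p$ to $n$.
\end{pf}

\begin{remark}
Theorem~\ref{th:tst} corrects the statement in \cite{DT} in two places.

First, the assumption that $H_\phi$ is a Gabor multiplier is made there only in the discussion before the theorem. It cannot be dropped, since $H=H_\phi$ when $\alpha$ is the unit mass at the origin. For arbitrary $\phi\in\LL^2(\PP)$, let $\MM_\bm$ be the best approximation of $H_\phi$. The proof then shows that the right side of \eqref{eq:sum} is $\sum\alpha_{k\ell}\pi(kb_1,\ell\nu_1)\MM_\bm f$. This operator differs from $H$ by at most $\|\alpha\|_1\|H_\phi-\MM_\bm\|_\cH$ in $\cH$.

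Second, $m$ is reduced modulo $q$ and $n$ modulo $p$, whereas the two moduli are interchanged in \cite{DT}. For example, take $p=1$, $q=2$, $\nu_1=1/(2b_0)$, and let $\alpha$ be the unit mass at $(0,1)$. Then $\gamma^\lambda=(-1)^m\pi(0,\nu_1)h$, which depends on the parity of $m$ and not on that of $n$.
\end{remark}

\section{Conclusions and Perspectives}

On each coset of the adjoint lattice, approximation by a Gabor multiplier is projection onto a line. Integrating Pythagoras' theorem over the cosets yields the convergence of the multipliers, the optimal mask, its uniqueness and the error, all from one identity. The proof of Theorem~\ref{th:main} uses the rank one operators only through \eqref{eq:rankone}. It therefore applies unchanged to any lattice in $\RR^{2d}$, and to the operators $\sum_\lambda c(\lambda)\pi(\lambda)S\pi(\lambda)^*$ of \cite{Sk} with $S\in\cH$, on replacing $\cV$ by $\eta_S$. It does depend on the Hilbert-Schmidt norm. Approximation in the operator norm calls for other methods, such as those of \cite{Gr2}.

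\end{document}
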